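\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\def \F{\mathbb{F}}
\def \z{\mathbb{Z}}
\def \r{\mathbb{R}}
\def \E{\mathcal{E}}
\def \Vol{\textup{Vol}}
\def \ord{\textup{ord}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{Lifts of hyperplane arrangements and the constant in the multijoints inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $d$ finite families of lines in $d$-dimensional space, of sizes $N_1, \ldots, N_d$. A multijoint is a point which lies on $d$ lines with independent directions, one from each family. Let $C_d$ be the smallest constant such that there are never more than $C_d (N_1 \cdots N_d)^{1/(d-1)}$ multijoints. Yu and Zhao proved that $C_d^{d-1} \leq d!$. We prove that $C_d^{d-1} \geq (d-1)!$ over every infinite field. Hence $C_d = d/e + O(\log d)$, and their bound is asymptotically sharp. We obtain the corresponding result for the bound of Tidor, Yu and Zhao on multijoints of affine subspaces. When the subspaces in one of the families are parallel, we find the best constant exactly, in all dimensions.
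\end{abstract}

\maketitle

\tableofcontents

\noindent{\it Key words:} Joints, multijoints, hyperplane arrangement, polynomial method, Newton polytope.\\

\noindent{\it AMS subject classification:} 52C35, 14N20, 05D40\\

\section{Introduction} \label{sec-intro}
This paper is concerned with the best constant in the multijoints inequality. We find its asymptotic behavior as the dimension grows, and its exact value for a natural class of configurations.

Take finite families $\E_1, \ldots, \E_d$ of lines in $\F^d$.\footnote{Everywhere in the paper $\F$ is an infinite field, for example $\r$. A {\it $k$-flat} is an affine subspace of dimension $k$.} A point is a {\it multijoint} if one can choose a line through it from each family so that the $d$ directions are linearly independent. Denote the set of multijoints by $J$. The multijoints inequality says that
$$|J| \leq C_d \left(|\E_1| \cdots |\E_d|\right)^{1/(d-1)},$$
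and the problem is to find the smallest admissible $C_d$. A rectangular grid gives $C_d \geq 1$. Yu and Zhao \cite{YZ} proved that $C_d \leq (d!)^{1/(d-1)}$.

We show that, to leading order, this upper bound is the answer. Namely,
$$(d-1)! \leq C_d^{d-1} \leq d!, \qquad \textup{and hence} \qquad C_d = \frac{d}{e} + O(\log d)$$
(Corollary \ref{cor-lines}). In characteristic zero, the lower bound is approached by explicit configurations with integer coordinates, in which all the $d$ families grow at the same rate (Theorem \ref{th-integer}).

The same question makes sense when $\E_i$ is a family of $k_i$-flats, $i = 1, \ldots, m$, with $k_1 + \cdots + k_m = d$. Tidor, Yu and Zhao \cite{TYZ} proved that the ratio $|J|^{m-1}/(|\E_1| \cdots |\E_m|)$ never exceeds the multinomial coefficient $d!/(k_1! \cdots k_m!)$. Our main result (Theorem \ref{th-main}) is the following: {\it over all the configurations in which the flats of $\E_1$ are parallel, the supremum of this ratio is exactly}
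$$\frac{(d-k_1)!}{k_2! \cdots k_m!}.$$
Thus the general bound for $m$ families is, at the same time, the exact answer for $m+1$ families one of which is parallel. It follows that for flats of a fixed dimension, the bound of \cite{TYZ} on $|J|$ is sharp up to a factor which tends to $1$ as $m$ grows.

Let us explain the construction in the case of lines. If the lines are not divided into families, the asymptotically best configurations are known \cite{YZ}: one takes the lines cut out by hyperplanes in general position. One would like to color these lines so that all the colors occur at every vertex. For a large arrangement this cannot be done, because each two-dimensional flat of the arrangement carries many lines, and any two of them meet at a vertex. We get around this by using one more dimension. Each line is replaced by the graphs of many affine functions on it. We choose the functions so that, after going around a cycle of lines, one does not return to the same sheet. The lifted lines can then be colored properly at almost all the lifted vertices. The vertical lines through the vertices form the remaining family.

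We now comment on earlier work. Joints of a single family of lines were introduced in \cite{CEG}. Their maximal number was found up to a constant factor by Guth and Katz \cite{GK} in $\r^3$, and in \cite{KSS, Q} in $\r^d$. The multijoints inequality was conjectured by Carbery. It was proved by Iliopoulou \cite{I} over $\r$ and by Zhang \cite{Z} over all fields. The constants quoted above come from \cite{YZ, TYZ}. For $d = 3$, Yu and Zhao gave a coloring of a plane arrangement which shows that $C_3^2 \geq 2$. Chao and Yu \cite{CY} proved that no coloring of a generic plane arrangement gives more. We know of no earlier lower bound which agrees asymptotically with the upper bound as $d$ grows.

Two of our tools are borrowed. The lift is a geometric realization of a covering defined by a voltage assignment, in the sense of Gross \cite{G}. The upper bound uses the method of handicaps from \cite{YZ, TYZ}. The only essential change in the latter is that we allow Newton polytopes other than the simplex. We give all the proofs in full.

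We do not determine $C_d$ exactly. Our two bounds for it differ by the factor $d^{1/(d-1)}$, and for $d = 3$ the lower bound only recovers the value $\sqrt{2}$ from \cite{YZ}. Also, the families in our examples have different sizes, and we make no claim about the best constant for families of equal size.

Section \ref{sec-prelim} contains the definitions and the basic example. The lift is constructed in Section \ref{sec-lift}, and the upper bound is proved in Section \ref{sec-upper}. In Section \ref{sec-main} we combine them. The integer configurations of lines are described in Section \ref{sec-integer}.

\section{Definitions and the basic example} \label{sec-prelim}
\subsection{Configurations and their multijoints}
Fix positive integers $k_1, \ldots, k_m$, where $m \geq 2$, and put
$$d = k_1 + \cdots + k_m, \qquad D = k_2 + \cdots + k_m.$$
We write $M(k_1, \ldots, k_m)$ for $d!/(k_1! \cdots k_m!)$, and similarly for other tuples.

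\begin{Def}
A {\it frame at a point $p$} of an affine space is a tuple of flats through $p$ such that the underlying vector space is the direct sum of their direction spaces.
\end{Def}

\begin{Def}
A {\it configuration of type $(k_1, \ldots, k_m)$} is a tuple $\E = (\E_1, \ldots, \E_m)$, where $\E_i$ is a non-empty finite set of $k_i$-flats in $\F^d$. A point $p$ is a {\it multijoint} of $\E$ if there is a frame $(E_1, \ldots, E_m)$ at $p$ with $E_i \in \E_i$ for all $i$. If $J$ is the set of multijoints, we put
$$\rho(\E) = \frac{|J|^{m-1}}{|\E_1| \cdots |\E_m|}.$$
The supremum of $\rho$ over all the configurations of the given type is denoted by $K(k_1, \ldots, k_m)$. Its supremum over those in which the flats of $\E_1$ are parallel to each other is denoted by $K_{par}(k_1, \ldots, k_m)$.
\end{Def}

In this notation $C_d^{d-1} = K(1, \ldots, 1)$. We will construct configurations in $\F^d$ out of the following objects in $\F^D$.

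\begin{Def} \label{def-system}
Let $q$ be a positive integer. A {\it $q$-fold system of type $(k_2, \ldots, k_m)$} consists of:
\begin{enumerate}
\item[(i)] a non-empty finite set $X \subset \F^D$;
\item[(ii)] disjoint finite index sets $I_2, \ldots, I_m$, and a $k_i$-flat $E_a \subset \F^D$ for each $a \in I_i$ (different indices may give the same flat);
\item[(iii)] for each $p \in X$ and $j \in \z/q\z$, indices $a_i(p,j) \in I_i$, $i = 2, \ldots, m$, whose flats form a frame at $p$.
\end{enumerate}
We require that for fixed $p$ and $i$, the $q$ indices $a_i(p,j)$ are distinct.
\end{Def}

\subsection{Hyperplanes in general position} \label{subsec-arr}
Identify $\F^D$ with the affine space of monic polynomials of degree $D$ in a variable $\xi$. For a finite set $S \subset \F$ with $|S| \leq D$, put $P_S = \prod_{s \in S} (\xi - s)$. The points of $\F^D$ divisible by $P_S$ form a flat $E_S$ of dimension $D - |S|$.

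Let $|T| = D$. By Lagrange interpolation, the functions $P \mapsto P(t)$, $t \in T$, are affine coordinates on $\F^D$ with origin $P_T$. For $T' \subset T$, the flat $E_{T \setminus T'}$ is the coordinate subspace corresponding to $T'$. Hence every partition of $T$ gives a frame at $P_T$.

\begin{Prop} \label{prop-system}
Let $q = M(k_2, \ldots, k_m)$. For each $n \geq D$ there is a $q$-fold system of type $(k_2, \ldots, k_m)$ with
$$|X| = \binom{n}{D}, \qquad |I_i| = q \binom{n}{D - k_i} \Big/ \binom{D}{k_i}.$$
\end{Prop}
\begin{proof}
Fix a set $R \subset \F$ with $n$ elements. Let $X$ consist of the points $P_T$, where $T \subset R$ and $|T| = D$. The number $q_i = q/\binom{D}{k_i}$ is an integer. Let $I_i$ index $q_i$ copies of each flat $E_S$, where $S \subset R$ and $|S| = D - k_i$.

A set $T$ has exactly $q$ ordered partitions $T = T_2 \sqcup \cdots \sqcup T_m$ with $|T_i| = k_i$. Number them by the elements of $\z/q\z$. Each of them gives the frame $(E_{T \setminus T_2}, \ldots, E_{T \setminus T_m})$ at $P_T$. A given subset of $T$ of size $k_i$ occurs as $T_i$ in exactly $q_i$ partitions. We assign to these partitions the $q_i$ different copies of $E_{T \setminus T_i}$ in $I_i$.
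\end{proof}

\section{Lifting a system to a configuration} \label{sec-lift}
At each point of a $q$-fold system there are $q$ frames. The next theorem places them at different heights, and keeps almost every incidence in use.

\begin{Th}[Lifting] \label{th-lift}
For any $q$-fold system of type $(k_2, \ldots, k_m)$ and any $k_1 \geq 1$ we have
$$K_{par}(k_1, \ldots, k_m) \geq \frac{q^{m-1} |X|^{m-2}}{|I_2| \cdots |I_m|}.$$
\end{Th}
\begin{proof}
Let $\Omega$ be the set of pairs $(a,p)$ such that $a = a_i(p,j)$ for some $i$ and $j$. By Definition \ref{def-system}, the pair determines $j$, and we write $j = j(a,p)$. Let $e_{a,p}$ be the standard basis of $\z^\Omega$. Define a homomorphism
$$\chi: \z^\Omega \to \z/q\z, \qquad \chi(e_{a,p}) = j(a,p).$$
It is onto, since every $j$ occurs. Take an integer $N \geq 2$ divisible by $q$, and put
$$B = \{0, \ldots, N-1\}^\Omega, \qquad B' = \{1, \ldots, N-1\}^\Omega.$$
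The box $B$ meets all the cosets of $q\z^\Omega$ equally often. Hence exactly $|B|/q$ of its elements lie in the kernel of $\chi$.

To each index $a$ we attach an affine function on $\F^D$,
$$\phi_a(x) = c_{a0} + c_{a1}x_1 + \cdots + c_{aD}x_D.$$
For $u \in \z^\Omega$ put
$$\phi^u = \prod_{(a,p) \in \Omega} \phi_a(p)^{u(a,p)}.$$
At first regard the coefficients $c_{al}$ as independent variables. Then the $\phi_a(p)$, $(a,p) \in \Omega$, are linear forms in these variables, and no two are proportional. Indeed, different indices $a$ involve different variables. For a fixed $a$, the forms are distinct and all contain $c_{a0}$ with coefficient $1$. By unique factorization, the rational functions $\phi^u$ are pairwise distinct. Since $B$ is finite and $\F$ is infinite, we can give the $c_{al}$ values in $\F$ for which all the $\phi_a(p)$ are non-zero and the numbers $\phi^u$, $u \in B$, are pairwise distinct. We fix such values.

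Write $\F^d = \F^D \times \F \times \F^{k_1 - 1}$. Let $\E_1$ consist of the parallel flats $\{p\} \times \F^{k_1}$, $p \in X$. For $i \geq 2$, let $\E_i$ consist of the $k_i$-flats
$$E_{a,u} = \{ (x, \ \phi^u \phi_a(x), \ 0) \mid x \in E_a \}, \qquad a \in I_i, \quad u \in B, \quad \chi(u) = 0.$$
Then $|\E_1| = |X|$, and $|\E_i| \leq |I_i||B|/q$ for $i \geq 2$.

We claim that $(p, \phi^v, 0)$ is a multijoint for all $p \in X$ and $v \in B'$. Put $j = \chi(v)$. For each $i \geq 2$ take $a = a_i(p,j)$ and $u = v - e_{a,p}$. Then $u \in B$ and $\chi(u) = 0$, so $E_{a,u} \in \E_i$. This flat contains our point, because $\phi^u \phi_a(p) = \phi^v$. The $m-1$ flats obtained in this way project isomorphically onto the flats of a frame at $p$. The flat $\{p\} \times \F^{k_1}$ is a fiber of the projection. So the $m$ flats together form a frame, which proves the claim.

These $|X||B'|$ multijoints are distinct. Therefore
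$$\rho(\E) \geq \frac{q^{m-1}|X|^{m-2}}{|I_2| \cdots |I_m|} \left(1 - \frac{1}{N}\right)^{(m-1)|\Omega|}.$$
It remains to let $N$ tend to infinity.
\end{proof}

\begin{Cor} \label{cor-lower}
We have $K_{par}(k_1, \ldots, k_m) \geq M(k_2, \ldots, k_m)$.
\end{Cor}
\begin{proof}
Apply Theorem \ref{th-lift} to the systems in Proposition \ref{prop-system}. As $n \to \infty$, we have $|X| \sim n^D/D!$ and $|I_i| \sim q\, k_i!\, n^{D - k_i}/D!$. Since $\sum_{i \geq 2} (D - k_i) = (m-2)D$, the powers of $n$ cancel, and so do the powers of $q$. The lower bound thus tends to $D!/(k_2! \cdots k_m!)$.
\end{proof}

\section{An upper bound in terms of Newton polytopes} \label{sec-upper}
In this section we fix a configuration $\E$ whose set $J$ of multijoints is non-empty. For each $p \in J$ we fix a frame $(E_1(p), \ldots, E_m(p))$ at $p$ with $E_i(p) \in \E_i$. The argument adapts the one in \cite{YZ, TYZ}.

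\subsection{Distributing the dimension of a space of polynomials}
A {\it handicap} is a vector $\alpha \in \r^J$ whose coordinates are pairwise distinct modulo $\z$. Let $E$ be a flat which meets $J$ (we allow $E = \F^d$), and let $L$ be a finite dimensional space of polynomials on $E$. The order of vanishing of a polynomial $g$ at $p$ is denoted by $\ord_p\, g$.

\begin{Def}
The {\it center} of a non-zero $g \in L$ is the unique point $p \in J \cap E$ at which $\ord_p\, g - \alpha_p$ is smallest. For $t \in \r$, put
$$L^{\geq t} = \{ g \in L \mid \ord_p\, g - \alpha_p \geq t \textup{ for all } p \in J \cap E\},$$
and define $L^{>t}$ similarly. The {\it share} of a point $p \in J \cap E$ is
$$s_\alpha(p, L) = \sum_{r = 0}^{\infty} \dim \left( L^{\geq r - \alpha_p} / L^{> r - \alpha_p} \right).$$
\end{Def}

Every jump of the filtration $L^{\geq t}$ occurs at $t = r - \alpha_p$ for exactly one pair $(p,r)$. Hence
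\begin{equation} \label{eqn-sum}
\sum_{p \in J \cap E} s_\alpha(p, L) = \dim L.
\end{equation}

Choose affine coordinates on $E$ with origin $p$. Order the monomials first by degree and then lexicographically. The {\it lowest exponent} of a non-zero polynomial is the exponent of its smallest monomial.

\begin{Lem} \label{lem-exp}
The share $s_\alpha(p,L)$ is the number of different lowest exponents of the polynomials in $L$ with center $p$.
\end{Lem}
\begin{proof}
Taking the homogeneous part of degree $r$ identifies $L^{\geq r - \alpha_p}/L^{> r - \alpha_p}$ with a space of forms of degree $r$. Its non-zero elements are the initial forms of the polynomials which have center $p$ and order $r$ at $p$. By Gaussian elimination, a space of forms has as many lowest exponents as its dimension.
\end{proof}

\begin{Prop}[Product inequality] \label{prop-product}
Let $L$ be a finite dimensional space of polynomials on $\F^d$ which is invariant under translations. Then for every handicap $\alpha$ and every $p \in J$,
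$$s_\alpha(p, L) \leq \prod_{i=1}^m s_\alpha \left(p, L|_{E_i(p)}\right).$$
\end{Prop}
\begin{proof}
Choose affine coordinates $y = (y^1, \ldots, y^m)$ with origin $p$, in which $E_i(p)$ is the coordinate subspace of the block $y^i$. For $f \in L$ write $f(y+h) = \sum_w f_w(y) h^w$. The Hasse derivatives $f_w$ belong to $L$, since $L$ is invariant under translations and $\F$ is infinite. At every point, the order of $f_w$ is at least the order of $f$ minus $|w|$.

Let $f \in L$ have center $p$ and lowest exponent $u = (u^1, \ldots, u^m)$. Fix $i$, and let $w$ be obtained from $u$ by replacing the block $u^i$ with zero. Let $g$ be the restriction of $f_w$ to $E_i(p)$. If $v$ is an exponent supported in the $i$-th block, then $v$ and $w$ have disjoint supports. So the coefficient of $y^v$ in $g$ equals the coefficient of $y^{v+w}$ in $f$. Hence $g$ has lowest exponent $u^i$, and $\ord_p\, g = \ord_p f - |w|$. At any other point $p' \in J \cap E_i(p)$ we have $\ord_{p'}\, g \geq \ord_{p'} f - |w|$. Thus $g$ has center $p$.

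By Lemma \ref{lem-exp}, there are at most $s_\alpha(p, L|_{E_i(p)})$ possibilities for each block $u^i$. The same lemma applied to $L$ finishes the proof.
\end{proof}

\subsection{Equalizing the shares}
Let us call a convex polytope $\Delta \subset \r^d_{\geq 0}$ {\it monotone} if it contains the standard basis vectors and, with each point $x$, contains all $x'$ such that $0 \leq x'_l \leq x_l$ for every $l$. Fix such a polytope. Let $L_n$ be the space of polynomials on $\F^d$ whose Newton polytopes lie in $n\Delta$. It is invariant under translations, and
$$\dim L_n = (\Vol(\Delta) + o(1)) n^d.$$
In particular, the number $\delta_n = \dim L_n - \dim L_{n - |J|}$ is $o(n^d)$.

\begin{Prop} \label{prop-equal}
For every $n \geq |J|$ there is a handicap $\alpha$ such that, for all $p \in J$,
$$s_\alpha(p, L_n) \geq \frac{\dim L_n}{|J|} - \delta_n.$$
\end{Prop}
\begin{proof}
Put $\theta = \dim L_n/|J|$. Fix a point $p_0 \in J$ and a handicap $\beta$. Let $A$ be the set of handicaps $\alpha \in \beta + \z^J$ such that $\alpha_{p_0} = \beta_{p_0}$ and $s_\alpha(p, L_n) \leq \theta$ for all $p \neq p_0$.

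Let $b$ be the largest degree of a polynomial in $L_n$. If $\alpha_p > \alpha_{p'} + b$, then no polynomial in $L_n$ has center $p'$. So $A$ is non-empty: it suffices to make all the $\alpha_p$, $p \neq p_0$, very negative. For $\alpha \in A$, equation (\ref{eqn-sum}) gives $s_\alpha(p_0, L_n) \geq \theta > 0$. This forces $\alpha_p \leq \beta_{p_0} + b$ for all $p$. Hence there is an $\alpha \in A$ with the largest sum of coordinates. The required inequality holds for this $\alpha$ at $p_0$, and we check it at a point $p \neq p_0$.

Let $\alpha'$ be obtained from $\alpha$ by adding $1$ to $\alpha_p$. If a polynomial has center $p' \neq p$ with respect to $\alpha'$, then it has center $p'$ with respect to $\alpha$. So, by Lemma \ref{lem-exp}, the shares of the points other than $p$ do not increase. Since $\alpha' \notin A$, we get $s_{\alpha'}(p, L_n) > \theta$.

Let $h$ be a product of $|J| - 1$ affine functions which vanishes on $J \setminus \{p\}$ but not at $p$. Suppose $f \in L_{n - |J|}$ has center $p$ with respect to $\alpha'$. Then $hf$ belongs to $L_n$, has center $p$ with respect to $\alpha$, and has the same lowest exponent at $p$ as $f$. Therefore
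$$s_\alpha(p, L_n) \geq s_{\alpha'}(p, L_{n - |J|}).$$
Finally, when $L_n$ is replaced by its subspace $L_{n-|J|}$, no share increases, and the sum of the shares drops by $\delta_n$. Hence the right-hand side is at least $s_{\alpha'}(p, L_n) - \delta_n > \theta - \delta_n$.
\end{proof}

\subsection{The inequality for a monotone polytope}
\begin{Th} \label{th-upper}
Let $\Delta$ be a monotone polytope. Let $v_1, \ldots, v_m$ be numbers such that $\dim L_n|_E \leq (v_i + o(1)) n^{k_i}$ for every $E \in \E_i$. Then
$$|J|^{m-1}\, \Vol(\Delta) \leq \prod_{i=1}^m v_i |\E_i|.$$
\end{Th}
\begin{proof}
Let $n$ be large, and take $\alpha$ from Proposition \ref{prop-equal}. Using Proposition \ref{prop-product}, H\"older's inequality and (\ref{eqn-sum}) in turn, we obtain
\begin{align*}
|J| \left( \frac{\dim L_n}{|J|} - \delta_n \right)^{1/m}
&\leq \sum_{p \in J} \prod_{i=1}^m s_\alpha\left(p, L_n|_{E_i(p)}\right)^{1/m} \\
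&\leq \prod_{i=1}^m \Big( \sum_{p \in J} s_\alpha\left(p, L_n|_{E_i(p)}\right) \Big)^{1/m} \\
&\leq \prod_{i=1}^m \Big( \sum_{E \in \E_i} \dim L_n|_E \Big)^{1/m}.
\end{align*}
Raise both sides to the power $m$, divide by $n^d$, and let $n \to \infty$.
\end{proof}

\begin{Ex} \label{ex-simplex}
Denote the standard simplex in $\r^k$ by $\Delta_k$. For $\Delta = \Delta_d$ we have $\Vol(\Delta) = 1/d!$ and $v_i = 1/k_i!$. This recovers the bound $\rho(\E) \leq M(k_1, \ldots, k_m)$ of \cite{YZ, TYZ}.
\end{Ex}

For a parallel family, a thin prism gives a better estimate than the simplex.

\begin{Cor} \label{cor-upper}
If the flats in $\E_1$ are parallel, then $\rho(\E) \leq M(k_2, \ldots, k_m)$.
\end{Cor}
\begin{proof}
Choose coordinates $(x,z) \in \F^D \times \F^{k_1}$ in which each flat of $\E_1$ is given by $x = \textup{const}$. For a positive integer $N$, take $\Delta = (N\Delta_D) \times \Delta_{k_1}$. Its volume is $N^D/(D!\, k_1!)$. A polynomial in $L_n$ has degree at most $n$ in $z$, and total degree at most $(N+1)n$. So we can take $v_1 = 1/k_1!$, and $v_i = (N+1)^{k_i}/k_i!$ for $i \geq 2$. Theorem \ref{th-upper} gives
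$$\rho(\E) \leq (1 + 1/N)^D M(k_2, \ldots, k_m).$$
Now let $N \to \infty$.
\end{proof}

\section{The best constants} \label{sec-main}
\begin{Th}[Main theorem] \label{th-main}
Over any infinite field, for all $m \geq 2$ and $k_1, \ldots, k_m \geq 1$, we have
$$K_{par}(k_1, \ldots, k_m) = M(k_2, \ldots, k_m).$$
Consequently,
$$M(k_2, \ldots, k_m) \leq K(k_1, \ldots, k_m) \leq M(k_1, \ldots, k_m).$$
\end{Th}
\begin{proof}
The equality combines Corollaries \ref{cor-lower} and \ref{cor-upper}. The last inequality is Example \ref{ex-simplex}.
\end{proof}

\begin{Cor}[Multijoints of lines] \label{cor-lines}
For every $d \geq 2$ we have $(d-1)! \leq C_d^{d-1} \leq d!$. In particular, $C_d = d/e + O(\log d)$.
\end{Cor}
\begin{proof}
Put all the $k_i$ equal to $1$ and use Stirling's formula.
\end{proof}

\begin{Cor}[Multijoints of flats]
Let $C_{k,m} = K(k, \ldots, k)^{1/(m-1)}$ be the best constant in the multijoints inequality for $m$ families of $k$-flats in $\F^{mk}$. Then
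$$(em)^{-k/(m-1)} \leq C_{k,m} \left( \frac{(mk)!}{(k!)^m} \right)^{-1/(m-1)} \leq 1.$$
For fixed $k$, the left-hand side tends to $1$ as $m \to \infty$.
\end{Cor}
\begin{proof}
The two bounds in Theorem \ref{th-main} differ by the factor $\binom{mk}{k} \leq (em)^k$.
\end{proof}

\section{Integer configurations of lines} \label{sec-integer}
The lattice in the proof of Theorem \ref{th-lift} has large rank, and this makes the family $\E_1$ much smaller than the others. For lines in characteristic zero there is an additive form of the lift. It is explicit, and it keeps the ratios of the sizes fixed as the configuration grows.

\begin{Th} \label{th-integer}
Let $\F$ have characteristic zero, and let $d \geq 3$ and $\varepsilon > 0$. Then there are positive integers $b_1, \ldots, b_d$ with the following property. For every $n \geq 1$ there is a configuration $\E$ of lines in $\F^d$ such that $|\E_i| = b_i n^{d-1}$ for all $i$, and $\rho(\E) \geq (d-1)! - \varepsilon$.
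\end{Th}
\begin{proof}
We use the notation of Section \ref{subsec-arr} with $D = d-1$, and write $\{x\}$ for the fractional part of a real number $x$. Fix an integer $w \geq D$ and a multiple $G > D$ of $D$. Put $Q = G^w$. For $0 \leq \tau < w$, say that an integer $t$ {\it has class $\tau$} if $0 \leq t < nQ$ and $t \equiv G^\tau \pmod Q$. Each class contains $n$ integers. Call a set of such integers {\it separated} if its elements have different classes.

Let $S$ be a separated set with $D-1$ elements. Denote by $j_S(\tau)$ the number of its elements of class less than $\tau$, and put
$$\lambda_S = \sum_{\tau=0}^{w-1} \frac{G\, j_S(\tau)}{D}\, G^{w-1-\tau}.$$
The integers $G j_S(\tau)/D$ lie in $[0,G)$, so they are the digits of $\lambda_S$ in base $G$. Hence $0 \leq \lambda_S < Q$, and for every $t$ of class $\tau$,
\begin{equation} \label{eqn-digit}
\frac{j_S(\tau)}{D} \leq \left\{ \frac{\lambda_S t}{Q} \right\} < \frac{j_S(\tau)}{D} + \frac{1}{G}.
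\end{equation}
For each integer $h$ with $-nQ^2 \leq h < GnQ^2$, consider the line
$$\ell_{S,h} = \{ (P_S \cdot (\xi - t), \ h + \lambda_S t) \mid t \in \F \} \subset \F^D \times \F.$$
Give it the color $\lfloor Dh/Q \rfloor \bmod D$. These lines are distinct, and every color is used equally often. Let $\E_2, \ldots, \E_d$ be the $D$ color classes. Let $\E_1$ consist of the lines $\{P_T\} \times \F$, where $T$ is separated and $|T| = D$. Then
$$|\E_1| = \binom{w}{D} n^D, \qquad |\E_i| = \binom{w}{D-1} \frac{(G+1)Q^2}{D}\, n^D \quad (i \geq 2).$$

Take such a set $T$, and an integer $y$ with $0 \leq y < GnQ^2$ and $\{Dy/Q\} \geq D/G$. There are $(G-D)nQ^2$ such integers. For $t \in T$, put $S = T \setminus \{t\}$ and $h = y - \lambda_S t$. Then $h$ is in the allowed range, and $\ell_{S,h}$ passes through $(P_T, y)$. By (\ref{eqn-digit}), the color of this line is $\lfloor Dy/Q \rfloor - j_S(\tau) \bmod D$, where $\tau$ is the class of $t$. As $t$ runs through $T$, the number $j_S(\tau)$ takes each of the values $0, \ldots, D-1$ once. So we get one line of each color. These lines project onto a frame at $P_T$, and hence $(P_T, y)$ is a multijoint.

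Thus $|J| \geq \binom{w}{D} (G-D) Q^2 n^{D+1}$, which gives
$$\rho(\E) \geq D^D \binom{w}{D}^{D-1} \binom{w}{D-1}^{-D} \left( \frac{G-D}{G+1} \right)^D.$$
The right-hand side does not depend on $n$, and it tends to $D!$ as $w$ and $G$ tend to infinity. It remains to choose $w$ and $G$ large enough.
\end{proof}

\end{document}
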